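\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\title{Differential games with information lags:\\
Existence of a value and of approximate equilibria\\ in mixed strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

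\begin{abstract}
We study two-player differential games in which each player learns the
opponent's control only after a fixed time lag. We prove that every such
zero-sum game has a value in mixed strategies. The dynamics may be nonlinear
and path-dependent, the controls need not be separated, the Isaacs condition is
not assumed, and one of the two lags may vanish. For positive lags, the value is
uniformly continuous in the lags, and the nonzero-sum game has
$\varepsilon$-Nash equilibria. If the players observe the state instead of the
controls, a value still exists for pursuit games and for systems whose velocity
determines the opponent's control, but a smooth example shows that it can fail
to exist in general. The main tool is a random delay with a log-uniform law,
whose averaging operator is both causal and nearly self-adjoint.

\medskip\noindent
\textit{Keywords:} differential game, information lag, mixed strategy, value,
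Nash equilibrium, time-delay system.

\noindent\textit{2020 MSC:} 49N70, 91A23, 91A05, 91A10.
\end{abstract}

\section{Introduction}

This paper concerns the existence of a value in differential games in which the
players receive information about each other with a fixed time lag. Such games
go back to Isaacs' problem of aiming and evasion (see \cite{Isaacs55} and
\cite[Chapter 12]{Isaacs65}). A player can exploit the opponent's lag only by
being unpredictable, so the question has to be posed in mixed strategies.

In discrete time, the answer is well understood \cite{ScarfShapley,Shmaya}. In
continuous time, results are available for guaranteed payoffs in pure strategies
and for particular classes of games (see, e.g.,
\cite{Chernousko,Petrosjan,Zhao}), and for games in which a player receives no
information at all \cite{Wilson,CS}. To our knowledge, no general existence
theorem has been obtained for games with lags.

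The difficulty is the following. If a player discretizes time while the opponent
does not, the opponent gains an informational advantage of one time step. It is
natural to try to recover this step by shifting one's own control slightly in
time. However, when the controls interact, for instance through
$\int u(t)v(t)\rd t$, an arbitrarily small shift can change the payoff by a
quantity of order one.

We prove that a value nevertheless exists for all lags $h_1,h_2\ge0$ with
$h_1+h_2>0$, provided that the controls are observed
(Theorem~\ref{th:value}). For positive lags, we estimate the error of the
approximation by finite games (Theorem~\ref{th:rate}) and construct
$\varepsilon$-equilibria of nonzero-sum games (Theorem~\ref{th:nash}). We then
consider observation of the state. In this case, a value exists for two broad
classes of systems (Theorem~\ref{th:state}), but not for all systems
(Theorem~\ref{th:example}).

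In the proofs, a player runs an auxiliary finite game alongside the real one, in
the spirit of control with a guide \cite{KS}. The new ingredient is the way the
two games are connected. The player passes both the outgoing control and the
incoming observation through a random delay with density proportional to $1/r$
on an interval $[\eta,T]$. The averaging operator $K$ of this delay is causal,
and $K-K^*$ is a truncated Hilbert transform divided by $\ln(T/\eta)$. Hence the
delay can be moved from one player's control to the other's at a small cost. A
related randomization over logarithmically many time scales is used in selective
prediction \cite{Drucker,QV}.

Section~\ref{s:game} describes the game and the strategies.
Section~\ref{s:main} states the results and compares them with earlier ones. The
random delay is studied in Section~\ref{s:delay}, and Section~\ref{s:proofs}
contains the proofs.

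\section{Differential game and mixed strategies}\label{s:game}

Let $T>0$ and non-empty compact metric spaces $U$, $V$ be given. Denote by $\cU$
and $\cV$ the Polish spaces of measurable controls $u\colon[0,T]\to U$ and
$v\colon[0,T]\to V$ with the $L^1$ metric. Equalities between controls are
understood almost everywhere, and $[0,t]$ is regarded as empty if $t\le0$.

Let $\cM$ be the set of Borel measures on $[0,T]\times U\times V$ whose first
marginal is the Lebesgue measure. It is compact and metrizable in the weak
topology. Let $m^{u,v}\in\cM$ be the image of the Lebesgue measure under
$t\mapsto(t,u(t),v(t))$. We impose one assumption on a payoff
$J\colon\cU\times\cV\to\R$.
\begin{itemize}
\item[$(A)$] There is a continuous $G\colon\cM\to\R$ such that
$J(u,v)=G(m^{u,v})$.
\end{itemize}
The main example is the differential game
\begin{equation}\label{game}
\begin{gathered}
\dot x(t)=f(t,x(\cdot),u(t),v(t)),\qquad x(0)=x_0,\\
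J(u,v)=g(x(\cdot))+\int_0^T\chi(t,x(\cdot),u(t),v(t))\rd t,
\end{gathered}
\end{equation}
where $x(\cdot)\in C=C([0,T],\R^n)$ and the following condition holds.
\begin{itemize}
\item[$(B)$] The mappings $f$, $g$, $\chi$ are continuous, and there is $L$ such
that
$\|f(t,x,a,b)-f(t,y,a,b)\|\le L\max_{s\le t}\|x(s)-y(s)\|$
for all $t\in[0,T]$, $x,y\in C$, $a\in U$, $b\in V$.
\end{itemize}
The solution of the equation in \eqref{game} is denoted by $x^{u,v}$.

Condition $(B)$ implies $(A)$. Indeed, for $m\in\cM$, let $x^m$ be the unique
solution of $x(t)=x_0+\int_{[0,t]\times U\times V}f(s,x,a,b)\rd m$. If
$m_k\to m$, the functions
$t\mapsto\int_{[0,t]\times U\times V}f(s,x^m,a,b)\rd(m_k-m)$ are equi-Lipschitz
and tend to zero pointwise, hence uniformly. By Gronwall's inequality,
$x^{m_k}\to x^m$ in $C$. Thus $G(m)=g(x^m)+\int\chi(t,x^m,a,b)\rd m$ is
continuous.

\begin{definition}\label{d:lag}
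A map $\alpha\colon\cV\to\cU$ has lag $h\ge0$ if, for every $t\in[0,T]$, the
equality $v=v'$ on $[0,t-h]$ implies $\alpha(v)=\alpha(v')$ on $[0,t]$. The same
term is used for maps between other sets of functions on $[0,T]$.
\end{definition}

Lags add under composition, and a map with lag $h$ also has every smaller lag.
Maps with lag $0$ are the non-anticipative strategies of \cite{EK}.

Let $\alpha\colon\cV\to\cU$ and $\beta\colon\cU\to\cV$ have lags $h_1$ and $h_2$
with $h_1+h_2>0$. Any two sequences of iterates of $\alpha\circ\beta$ agree on
$[0,j(h_1+h_2)]\cap[0,T]$ after $j$ steps. Therefore, there is a unique pair
$(u,v)$ with $u=\alpha(v)$ and $v=\beta(u)$, which we call the \emph{play}. It
is reached in a fixed number of iterations, so it is a Borel function of any
parameters on which $\alpha$ and $\beta$ depend in a jointly Borel way. The same
iteration gives the following locality property.
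\begin{itemize}
\item[$(L)$] If $\alpha,\alpha'$ have lag $h_1$ and $\alpha(v)=\alpha'(v)$ on
$[0,t]$ for all $v$, then their plays against the same $\beta$ have the same $u$
on $[0,t]$ and the same $v$ on $[0,t+h_2]\cap[0,T]$. The symmetric statement
holds for $\beta,\beta'$.
\end{itemize}

\begin{definition}
Let $h=(h_1,h_2)$, $h_i\ge0$, $h_1+h_2>0$. A mixed strategy of player~1 is a
Borel map $\alpha\colon[0,1]\times\cV\to\cU$ that has lag $h_1$ for every value
of the first argument. Mixed strategies $\beta$ of player~2 are defined in the
same way with lag $h_2$. The first arguments are drawn independently and
uniformly, and $J(\alpha,\beta)$ denotes the expected payoff of the play. We put
\[
\Val^-(h)=\sup_\alpha\inf_\beta J(\alpha,\beta),\qquad
\Val^+(h)=\inf_\beta\sup_\alpha J(\alpha,\beta).
\]
If these numbers coincide, the game has the value $\Val(h)$.
\end{definition}

The random argument is omitted from the notation. It can encode countably many
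independent random variables. By Fubini's theorem, it suffices to test a mixed
strategy against pure (non-random) Borel strategies.

Suppose now that $U$ and $V$ are finite. For $N\in\mathbb N$, put $\tau=T/N$,
$t_k=k\tau$, and $I_k=[t_k,t_{k+1})$. A \emph{step control} $a$ takes a constant
value $a_k$ on each $I_k$, $0\le k<N$. A map $b\mapsto a$ between step controls
has lag $h_1$ if and only if each $a_k$ depends only on the $b_l$ with
$l\le k-\lceil h_1/\tau\rceil$. Let $\Gamma_N(h)$ be the game in which both
players are restricted to step controls. It has finitely many pure strategies,
so it has a value $W_N(h)$ in mixed strategies.

We identify finite sets $U$ and $V$ with the standard bases of Euclidean spaces
and put
\[
X^{u,v}(t)=\int_0^t u(s)\otimes v(s)\rd s .
\]
Matrices are given the Euclidean norm, and $\|\cdot\|_\infty$ is the supremum
norm on $[0,T]$. The map $m^{u,v}\mapsto X^{u,v}$ extends to a continuous
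injection of the compact set $\cM$. Hence, under $(A)$, there is a
non-decreasing concave function $\omega$ with $\omega(0)=\omega(0+)=0$ such that
\begin{equation}\label{omega}
|J(u,v)-J(u',v')|\le\omega\bigl(\|X^{u,v}-X^{u',v'}\|_\infty\bigr).
\end{equation}

\section{Main results}\label{s:main}

We treat observation of the controls first and observation of the state second.
A comparison with earlier work closes the section.

\subsection{Observation of the controls}

\begin{theorem}\label{th:value}
Let $J$ satisfy $(A)$. Then the game has a value for all $h_1,h_2\ge0$ with
$h_1+h_2>0$. The function $\Val$ is uniformly continuous on $(0,\infty)^2$.
\end{theorem}

\begin{theorem}\label{th:rate}
Let $U$, $V$ be finite, let $J$ satisfy $(A)$, and let $h,h'\in(0,\infty)^2$.
\begin{itemize}
\item[\rm(i)] If $N\ge2$ and $T/N\le\min\{h_1,h_2\}$, then
$|\Val(h)-W_N(h)|\le\omega(18T/\ln N)$.
\item[\rm(ii)] If $\Delta=\max_i|h_i-h_i'|\in(0,2T)$, then
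$|\Val(h)-\Val(h')|\le\omega\bigl(18T/\ln(2T/\Delta)\bigr)$.
\end{itemize}
\end{theorem}

Now let player $i$ maximize a payoff $J_i$, $i=1,2$. A pair of mixed strategies
is an $\varepsilon$-equilibrium if neither player can gain more than
$\varepsilon$ by switching to another mixed strategy.

\begin{theorem}\label{th:nash}
Let $J_1$, $J_2$ satisfy $(A)$ and let $h_1,h_2>0$. Then an
$\varepsilon$-equilibrium exists for every $\varepsilon>0$.
\end{theorem}

\subsection{Observation of the state}

Consider the game \eqref{game} with $\chi=0$ and $h_1,h_2>0$. A \emph{mixed
feedback strategy} of player~1 is a Borel map
$\hat\alpha\colon[0,1]\times C\to\cU$ with lag $h_1$, and similarly for
player~2. Thus, at time $t$, player $i$ knows the whole motion on $[0,t-h_i]$.
The map $x\mapsto x^{\hat\alpha(x),\hat\beta(x)}$ has a positive lag, so each
pair of such strategies generates a unique motion. The lower and upper values
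are defined as before.

\begin{theorem}\label{th:state}
Let $(B)$ and one of the following conditions hold.
\begin{itemize}
\item[$(C.1)$] The game is a pursuit game: $x=(y,z)$ and
$f=(f_1(t,y(\cdot),u),f_2(t,z(\cdot),v))$.
\item[$(C.2)$] The maps $f(t,x,\cdot,b)$ and $f(t,x,a,\cdot)$ are injective for
all $t$, $x$, $a$, $b$.
\end{itemize}
Then the game has a value in mixed feedback strategies, and this value equals
$\Val(h)$.
\end{theorem}

Some condition of this kind is needed.

\begin{theorem}\label{th:example}
There are a system $\dot x=F_1(t,x)u+F_2(t,x)v$ in $\R^{12}$ with $u,v\in[-1,1]^2$
and smooth, bounded, Lipschitz coefficients, a smooth terminal payoff, and lags
$h_1=h_2>0$ such that, in mixed feedback strategies, the lower value is at most
$0$ and the upper value is at least $1/2$.
\end{theorem}

This system satisfies the Isaacs condition. By Theorem~\ref{th:value}, the same
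game has a value when the controls are observed.

\subsection{Remarks}

\begin{remark}
In \cite{Chernousko}, the payoff that a player with delayed information can
guarantee in pure strategies is studied. The book \cite{Petrosjan} finds mixed
solutions of certain pursuit games with delayed information, and \cite{Zhao}
solves a planar reach-avoid game with simple motions. These works obtain explicit
solutions or reductions, which we do not attempt. In return,
Theorem~\ref{th:value} makes no structural assumption on the game. The games
without information of \cite{Wilson} correspond to $h_1,h_2\ge T$, where no
reaction to the opponent is possible and the difficulty described in the
Introduction does not arise.
\end{remark}

\begin{remark}
In \cite{BLQ}, a mixed value without the Isaacs condition is obtained by tying
both players to a common partition of $[0,T]$ and letting its mesh tend to zero.
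If the players may choose their own delays, randomization does not give this
value, already for matching pennies \cite{RS}. Theorem~\ref{th:value} shows that
prescribed lags suffice, with no restriction on the switching times. Moreover, by
Theorem~\ref{th:rate}, the numbers $W_N(T/N,T/N)$ converge to the limit of
$\Val(h)$ as $h\to0$ in $(0,\infty)^2$. These numbers are the values of
simultaneous-move games of the type studied by Fleming \cite{Fleming}.
\end{remark}

\begin{remark}
We do not claim that optimal strategies or exact equilibria exist, or that the
logarithmic rates are sharp. The proof of Theorem~\ref{th:nash} uses the
bilinearity of $X^{u,v}$ and does not cover three or more players.
\end{remark}

\section{Random delay}\label{s:delay}

In this section, $U$ and $V$ are finite. We fix $N\ge2$ and $\eta\in[\tau,T)$ and
put $\Lambda=\ln(T/\eta)$. Since $\Lambda\le e^{\Lambda/2}$,
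\begin{equation}\label{small}
\tau\le\sqrt{T\tau}\le T/\Lambda .
\end{equation}
The construction has three steps.

\step{1} Extend every control $p$ to negative times by a fixed action, and put
\[
Kp(t)=\int_\R \varrho(r)\,p(t-r)\rd r,\qquad
\varrho(r)=\frac{1}{\Lambda r}\mathbf 1_{[\eta,T]}(r).
\]
Then $Kp(t)$ is a probability vector determined by $p$ on $[0,t-\eta]$. The total
variation of $\varrho$ is $2/(\Lambda\eta)$, so
\begin{equation}\label{Klip}
\|Kp(t)-Kp(s)\|\le\frac{2|t-s|}{\Lambda\eta}.
\end{equation}

\begin{lemma}\label{l:sym}
For all $p\in\cU$, $q\in\cV$, and $t\in[0,T]$,
\[
\Bigl\|\int_0^t(Kp\otimes q-p\otimes Kq)\rd s\Bigr\|\le\frac{6T}{\Lambda}.
\]
\end{lemma}

\begin{proof}
Let $p_t=p\mathbf 1_{[0,t]}$ and $q_t=q\mathbf 1_{[0,t]}$, as functions on $\R$.
For $s\in[0,t]$, we have
$\|Kp(s)-Kp_t(s)\|\le\int_s^\infty\varrho(r)\rd r$. The integral of this bound
over $s\ge0$ is $\int r\varrho(r)\rd r\le T/\Lambda$. The same holds for $q$.
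Therefore, up to an error of norm at most $2T/\Lambda$, the integral in the
statement equals
\[
\int_\R(Kp_t\otimes q_t-p_t\otimes Kq_t)\rd s
=\int_\R\bigl((K-K^*)p_t\bigr)\otimes q_t\rd s,
\]
where $K^*$ is the adjoint of $K$ in $L^2(\R)$. The Fourier multiplier of $K-K^*$
at frequency $\nu$ is
\[
-\frac{2i}{\Lambda}\int_\eta^T\frac{\sin\nu r}{r}\rd r .
\]
Since $0\le\int_0^y r^{-1}\sin r\rd r<2$ for all $y\ge0$, its modulus is at most
$4/\Lambda$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the last
integral over $\R$ has norm at most
$(4/\Lambda)\|p_t\|_{L^2}\|q_t\|_{L^2}\le4T/\Lambda$.
\end{proof}

\step{2} Fix a Borel map $S$ such that, for every probability vector $\pi$ and a
uniform random variable $\xi$ on $[0,1]$, the action $S(\pi,\xi)$ has law $\pi$.
Let $(\cF_k)_{k=0}^N$ be a filtration, and let $\xi_k$, $\zeta_k$, $0\le k<N$, be
uniform random variables that are $\cF_{k+1}$-measurable and independent of
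$\cF_k$. We call a random control \emph{predictable} if its restriction to
$[0,t_{k+1}]$ is $\cF_k$-measurable for every $k<N$.

\begin{lemma}\label{l:sample}
Let $\pi_k$ be $\cF_k$-measurable probability vectors and let $q$ be a
predictable control. Put $\pi=\pi_k$ and $\hat\pi=S(\pi_k,\xi_k)$ on $I_k$. Then
\[
\E\max_{t\le T}\Bigl\|\int_0^t(\hat\pi-\pi)\otimes q\rd s\Bigr\|
\le2\sqrt{T\tau}+2\tau .
\]
The same is true with $\zeta_k$ in place of $\xi_k$, and with the factors
interchanged.
\end{lemma}

\begin{proof}
The increment of the integral over $I_k$ is
$(S(\pi_k,\xi_k)-\pi_k)\otimes\int_{I_k}q\rd s$. It is $\cF_{k+1}$-measurable, has
conditional mean zero given $\cF_k$, and has second moment at most $\tau^2$. By
Doob's inequality, the expected maximum over the points $t_k$ is at most
$2\sqrt{N\tau^2}=2\sqrt{T\tau}$. Within one interval $I_k$, the integral changes
by at most $2\tau$.
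\end{proof}

\step{3} For a control $p$, define the step control $R_\xi p$ by
\[
(R_\xi p)_k=S(Kp(t_k),\xi_k),
\]
and define $R_\zeta$ in the same way. For fixed $\xi$ and $\zeta$, the maps
$R_\xi$ and $R_\zeta$ have lag $\eta$. The next estimate says that it hardly
matters which of the two controls is delayed.

\begin{proposition}\label{p:main}
If $a$ and $v$ are predictable controls of players 1 and 2, then
\[
\E\bigl\|X^{R_\xi a,\,v}-X^{a,\,R_\zeta v}\bigr\|_\infty\le\frac{18T}{\Lambda}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:sample} with $\pi_k=Ka(t_k)$ and $q=v$. By \eqref{Klip},
$\|Ka(s)-\pi_k\|\le2/\Lambda$ on $I_k$. Together with \eqref{small}, this gives
\[
\E\max_{t\le T}\Bigl\|X^{R_\xi a,v}(t)-\int_0^tKa\otimes v\rd s\Bigr\|
\le2\sqrt{T\tau}+2\tau+\frac{2T}{\Lambda}\le\frac{6T}{\Lambda}.
\]
The same bound holds for the difference between $X^{a,R_\zeta v}(t)$ and
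$\int_0^ta\otimes Kv\rd s$. It remains to apply Lemma~\ref{l:sym} for each
realization of $(a,v)$.
\end{proof}

\section{Proofs}\label{s:proofs}

Below, a mixed strategy in a finite game is represented by a random pure
strategy. The variables $\xi_k$, $\zeta_k$ are independent of this random
strategy and of each other. The $\sigma$-algebra $\cF_k$ is generated by the
random strategy and by the $\xi_l$, $\zeta_l$ with $l<k$.

\begin{proposition}\label{p:compare}
Let $U$, $V$ be finite, $h,h'\in(0,\infty)^2$, and $\eta\in(0,T)$. Suppose that
$|h_i-h_i'|\le2\eta$, $i=1,2$, and $\tau=T/N\le\min\{\eta,h_1,h_2\}$. Then
\[
W_N(h')-\omega(18T/\Lambda)\le\Val^-(h)\le\Val^+(h)
\le W_N(h')+\omega(18T/\Lambda).
\]
\end{proposition}

\begin{proof}
The middle inequality is trivial. By symmetry, it suffices to prove the first
one. Let $\sigma$ be an optimal mixed strategy of player~1 in $\Gamma_N(h')$, and
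put
\[
\alpha=R_\xi\circ\sigma\circ R_\zeta .
\]
This map has lag $h_1'+2\eta\ge h_1$, so it is a mixed strategy in the original
game. Take a pure strategy $\beta$ of player~2, let $(u,v)$ be the play, and put
$b=R_\zeta v$ and $a=\sigma(b)$. Then $u=R_\xi a$ and $v=\beta(u)$. Hence $(a,b)$
is the play of $\sigma$ against
\[
\tilde\beta=R_\zeta\circ\beta\circ R_\xi .
\]
The map $\tilde\beta$ takes values in step controls, has lag
$h_2+2\eta\ge h_2'$, and is independent of $\sigma$. So it is a mixed strategy in
$\Gamma_N(h')$, and $\E J(a,b)\ge W_N(h')$.

Suppose that $u$ and $b$ are $\cF_k$-measurable on $[0,t_k]$. Since $h_1'>0$ and
$h_2\ge\tau$, the controls $a$ and $v$ are $\cF_k$-measurable on $[0,t_{k+1}]$.
Then $u_k$ and $b_k$ are $\cF_{k+1}$-measurable. By induction, $a$ and $v$ are
predictable. Proposition~\ref{p:main}, inequality \eqref{omega}, and the
concavity of $\omega$ now give
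$\E J(u,v)\ge\E J(a,b)-\omega(18T/\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Apply Proposition~\ref{p:compare} with $h'=h$ and $\eta=T/N$. Letting
$N\to\infty$ shows that the value exists, and (i) follows. To get (ii), take
$\eta=\Delta/2$, let $N\to\infty$, and use (i) for $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:value}]
The proof has four steps.

\step{1} We reduce the problem to finite $U$ and $V$. Let $U_0$ and $V_0$ be
finite $\delta$-nets, and let $Q$ denote Borel nearest-point projections onto
them, applied to controls pointwise. Given $\varepsilon>0$, the uniform
continuity of $G$ allows us to choose $\delta$ so that
\begin{equation}\label{net}
|J(u,v)-J(Qu,v)|\le\varepsilon,\qquad|J(u,v)-J(u,Qv)|\le\varepsilon
\end{equation}
for all $u$, $v$. Let $\alpha_0$ be a mixed strategy in the game with action sets
$U_0$, $V_0$. If $(u,v)$ is the play of $\alpha_0\circ Q$ against $\beta$, then
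$(u,Qv)$ is the play of $\alpha_0$ against $Q\circ\beta$. So the lower and upper
values $\Val_0^\pm$ of the game on the nets satisfy
\[
\Val_0^-(h)-\varepsilon\le\Val^-(h)\le\Val^+(h)\le\Val_0^+(h)+\varepsilon
\]
for all $h$. Both assertions of the theorem therefore follow from the case of
finite sets. For positive lags, that case is covered by Theorem~\ref{th:rate} and
its proof.

By symmetry, it remains to consider finite $U$, $V$ and $h=(h_1,0)$, $h_1>0$. Put
$M=|U|$ and $w_N(m)=W_N(mT/N,0)$ for $m\in\mathbb N$. In the corresponding finite
game, $a_k$ may depend on the $b_l$ with $l\le k-m$, and $b_k$ may depend on the
$a_l$ with $l\le k$.

\step{2} Let us show that
\begin{equation}\label{lower}
\Val^-(h)\ge w_N(m)-\omega\bigl(2\sqrt{T\tau}+4\tau\bigr)
\quad\text{if }(m-1)\tau\ge h_1 .
\end{equation}
Let $\sigma$ be optimal for player~1 in the finite game. Player~1 computes the
mean $\bar v_k$ of $v$ over $I_k$, puts $b_k=S(\bar v_k,\zeta_k)$, and plays
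$a=\sigma(b)$. The action $a_k$ depends on $v$ only through its restriction to
$[0,t_{k-m+1}]\subset[0,t_k-h_1]$, so this is a strategy with lag $h_1$.

Fix a pure strategy $\beta$ of player~2. The map $a\mapsto v=\beta(a)\mapsto b$
has lag $0$ on step controls and is independent of $\sigma$. Hence
$\E J(a,b)\ge w_N(m)$. The controls $a$ and $v$ are predictable, by the same
induction as above. With $\bar v=\bar v_k$ on $I_k$, we have
\[
X^{a,v}(t)-X^{a,b}(t)=\int_0^ta\otimes(v-\bar v)\rd s
+\int_0^ta\otimes(\bar v-b)\rd s .
\]
The first term vanishes at the points $t_k$, so its norm is at most $2\tau$. The
second term is estimated by Lemma~\ref{l:sample}. This proves \eqref{lower}.

\step{3} Let us show that
\begin{equation}\label{upper}
\Val^+(h)\le w_N(m)+\omega(2M\tau)\quad\text{if }(m+M)\tau\le h_1 .
\end{equation}
For $u\in\cU$ and $c\in U$, let $\ell_c(t)$ be the measure of
$\{s\le t:u(s)=c\}$. For each integer $j\ge0$ with $j\tau<\ell_c(T)$, we call the
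set
\[
\{t:u(t)=c,\ j\tau<\ell_c(t)\le(j+1)\tau\}
\]
a \emph{packet} with label $c$ and opening time
$\inf\{t:\ell_c(t)>j\tau\}$. The packets have measure at most $\tau$ and
partition $[0,T]$ up to a null set. Number them $P_0,P_1,\dots$ in the order of
their opening times, breaking ties by a fixed order on $U$. The number of packets
opened strictly before time $t$ is $n(t)=\sum_c\lceil\ell_c(t)/\tau\rceil$, so
\begin{equation}\label{count}
t\le n(t)\tau<t+M\tau .
\end{equation}
Only the first $n(t)$ packets meet $[0,t]$. Their labels, their order, and their
intersections with $[0,t]$ are determined by $u$ on $[0,t]$.

Let $A(u)$ be the step control $a$ for which $a_k$ is the label of $P_k$, $k<N$.
By \eqref{count}, $a_0,\dots,a_k$ are determined by $u$ on $[0,t_{k+1}]$. For a
step control $b$, let $B(u,b)\in\cV$ equal $b_k$ on $P_k$ for $k<N$, and a fixed
action on the remaining packets. Let $\sigma$ be optimal for player~2 in the
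finite game, and put
\[
\beta(u)=B\bigl(u,\sigma(A(u))\bigr).
\]
The maps $B(\cdot,b)$ and $\beta$ are Borel. They have lag $0$, because the
action used on $P_k$ depends only on the labels of $P_0,\dots,P_k$.

Fix a pure strategy $\alpha$ of player~1. For a step control $b$, put
$\tilde\alpha(b)=A(u)$, where $u$ comes from the play of $\alpha$ against
$B(\cdot,b)$. By \eqref{count}, every packet that meets $[0,t_{k+1}-h_1]$ has
index less than $k-h_1/\tau+M\le k-m$. So, if $b_l=b_l'$ for $l\le k-m$, then
$B(u,b)=B(u,b')$ on $[0,t_{k+1}-h_1]$ for all $u$. By $(L)$, the two plays have
the same $u$ on $[0,t_{k+1}]$, and $\tilde\alpha(b)_k=\tilde\alpha(b')_k$. Thus
$\tilde\alpha$ is a strategy in the finite game.

Let $(u,v)$ be the play of $(\alpha,\beta)$, and put $a=A(u)$, $b=\sigma(a)$. Then
$(a,b)$ is the play of $(\tilde\alpha,\sigma)$, so $\E J(a,b)\le w_N(m)$. Let
$Y_k$ be the constant value of $u\otimes v$ on $P_k$; for $k<N$, it is
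$a_k\otimes b_k$. Both $X^{u,v}(t)$ and $X^{a,b}(t)$ are linear combinations of
the $Y_k$, $k<n(t)$, with coefficients in $[0,\tau]$ that sum to $t$. By
\eqref{count}, each of them is within $M\tau$ of $\tau\sum_{k<n(t)}Y_k$. Hence
$\|X^{u,v}-X^{a,b}\|_\infty\le2M\tau$, which proves \eqref{upper}.

\step{4} Let $N\le N'$ and $\lambda=N/N'$. Consider any pair of action sequences
of length $N'$ with the corresponding path $X'$. Let $X$ be the path that its
first $N$ stages generate in the $N$-stage game. Then $X'(t)=\lambda X(t/\lambda)$
for $t\le\lambda T$. Both paths are $1$-Lipschitz and vanish at $0$, so
$\|X'-X\|_\infty\le2T(1-\lambda)$. If the payoff of the $N'$-stage game is
replaced by the payoff corresponding to $X$, the last $N'-N$ stages become
irrelevant and the value becomes $w_N(m)$. Therefore,
\begin{equation}\label{rescale}
|w_{N'}(m)-w_N(m)|\le\omega\bigl(2T(1-N/N')\bigr).
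\end{equation}
For large $m$, put $N=\lfloor(m-1)T/h_1\rfloor$ and $N'=\lceil(m+M)T/h_1\rceil$.
Apply \eqref{lower} with $N$, \eqref{upper} with $N'$, and \eqref{rescale}. As
$m\to\infty$, we have $N\to\infty$ and $N/N'\to1$. Hence
$\Val^+(h)\le\Val^-(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nash}]
The players follow an equilibrium of a finite game. A player who sees the
opponent leave the class of step controls switches on the random delay. This is a
variant of the usual trigger construction (see, e.g., \cite{BCR}).

\step{1} By \eqref{net}, applied to both payoffs, it suffices to treat finite $U$
and $V$. Indeed, composing the two strategies of an approximate equilibrium on
the nets with $Q$ does not change the play, and increases the gain from any
deviation by at most $\varepsilon$. Let $\omega$ be a common modulus for $J_1$ and
$J_2$.

Fix $\delta\in(0,1/2)$. There are arbitrarily small $\tau>0$ and integers
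$m_1,m_2$ such that
\begin{equation}\label{resonance}
0<m_i\tau-h_i\le\delta\tau,\qquad i=1,2 .
\end{equation}
To see this, put $c=\delta/(3\max_ih_i)$. By Dirichlet's theorem on simultaneous
approximation, there are arbitrarily large $\lambda$ and integers $m_i$ with
$|\lambda h_i-m_i|<ch_i$. Then $\tau=1/(\lambda-2c)$ satisfies
\eqref{resonance}.

Take such a $\tau<\min\{h_1,h_2,T\}$. We may assume that $T=N\tau$: otherwise,
increase $T$ by less than $\tau$ and let the payoffs ignore the added interval.
Put $\eta=\tau$, so that $\Lambda=\ln N$. Let $(\sigma_1,\sigma_2)$ be a Nash
equilibrium of the finite game $\Gamma_N(h)$. In that game, the action of player
$i$ at stage $k$ depends on the opponent's actions at stages $l\le k-m_i$.

\step{2} We define the strategy of player~1; that of player~2 is symmetric. For
$v\in\cV$, let $\kappa$ be the first index $k$ for which $v$ is not constant on
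$I_k$, with $\kappa=\infty$ if there is none. Put $\kappa^*=\kappa+m_1+1$, and let
$\bar v_k$ be the mean of $v$ over $[t_k,t_{k+1}-\delta\tau]$. Define a step
control $b=D(v)$ by
\[
b_k=\begin{cases}
\text{the most frequent value of $v$ on }[t_k,t_{k+m_1}-h_1],&k\le\kappa,\\
S(\bar v_k,\zeta_k),&\kappa<k<\kappa^*,\\
(R_\zeta v)_k,&k\ge\kappa^*,
\end{cases}
\]
with ties broken by a fixed order. For a step control $a$, let $F(a,v)$ be the
step control whose $k$th value is $a_k$ if $k<\kappa^*$ and $(R_\xi a)_k$ if
$k\ge\kappa^*$. By \eqref{resonance}, the following statements hold.
\begin{itemize}
\item[(a)] The action $b_k$ is determined by $v$ on $[0,t_{k+1}-\delta\tau]$. If
$k\le\kappa$, it is determined by $v$ on $[0,t_{k+m_1}-h_1]$.
\item[(b)] Whether $k\ge\kappa^*$ is determined by $v$ on $[0,t_{k-m_1}]$.
\end{itemize}
Put $\alpha(v)=F(\sigma_1(D(v)),v)$. If $k<\kappa^*$, the value of $\alpha(v)$ on
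$I_k$ depends on the $b_l$ with $l\le k-m_1\le\kappa$. If $k\ge\kappa^*$, it
depends on the $b_l$ with $l<k-m_1$. By (a) and (b), in both cases it is
determined by $v$ on $[0,t_k-h_1]$. Thus $\alpha$ has lag $h_1$.

On step controls, $\alpha$ coincides with $\sigma_1$. So, when both players use
these strategies, the play is that of $(\sigma_1,\sigma_2)$.

\step{3} Let player~2 deviate to a pure strategy $\beta$. By (b), the map
$F(a,\cdot)$ has lag $h_1$ for every step control $a$. Put $\tilde\beta(a)=D(v)$,
where $v$ comes from the play of $F(a,\cdot)$ against $\beta$. If $a_l=a_l'$ for
$l\le k-m_2$, then, by $(L)$, the two plays have the same $v$ up to time
\[
t_{k+1-m_2}+h_2\ge t_{k+1}-\delta\tau .
\]
By (a), $\tilde\beta(a)_k=\tilde\beta(a')_k$. So $\tilde\beta$ is a mixed
strategy in $\Gamma_N(h)$, and it is independent of $\sigma_1$.

Let $(u,v)$ be the play of $(\alpha,\beta)$, and put $b=D(v)$, $a=\sigma_1(b)$.
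Then $(a,b)$ is the play of $(\sigma_1,\tilde\beta)$. Hence $\E J_2(a,b)$ does not
exceed the equilibrium payoff of player~2.

\step{4} As in Proposition~\ref{p:compare}, the controls $a$ and $v$ are
predictable. Put $\bar v=\bar v_k$ and $\hat b=S(\bar v_k,\zeta_k)$ on every
$I_k$, and define
\[
Z_1(t)=\int_0^ta\otimes(v-\bar v)\rd s,\quad
Z_2(t)=\int_0^ta\otimes(\bar v-\hat b)\rd s,\quad
Z_3=X^{R_\xi a,v}-X^{a,R_\zeta v}.
\]
The increment of $Z_1$ over each $I_k$ has norm at most $2\delta\tau$, so
$\|Z_1\|_\infty\le2\delta T+2\tau$. By Lemma~\ref{l:sample}, \eqref{small}, and
Proposition~\ref{p:main}, we have $\E\|Z_2\|_\infty\le4T/\Lambda$ and
$\E\|Z_3\|_\infty\le18T/\Lambda$.

The difference $X^{u,v}-X^{a,b}$ vanishes up to time $t_\kappa$ and changes by at
most $2\tau$ on $I_\kappa$. It has the same increments as $Z_1+Z_2$ between
$t_{\kappa+1}$ and $t_{\kappa^*}$, and the same increments as $Z_3$ afterwards.
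Consequently,
\[
\E\|X^{u,v}-X^{a,b}\|_\infty
\le2\tau+2\sum_{j=1}^3\E\|Z_j\|_\infty
\le4\delta T+\frac{50T}{\ln N}.
\]
The gain of player~2 is therefore at most $\omega(4\delta T+50T/\ln N)$, and the
same is true for player~1. It remains to choose $\delta$, and then $\tau$, small
enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:state}]
For $x\in C$, let $\dot x(t)$ be the left derivative where it exists and $0$
elsewhere. By the measurable maximum theorem \cite[Theorem 18.19]{AB}, there is a
Borel map $s(t,x,a,p)\in V$ that minimizes $\|f(t,x,a,\cdot)-p\|$. Under $(C.1)$,
we choose it to depend only on $t$ and on the $z$-components of $x$ and $p$. Put
\[
H(x,u)(t)=s\bigl(t,x(\min\{\cdot,t\}),u(t),\dot x(t)\bigr).
\]
The map $H\colon C\times\cU\to\cV$ is Borel, and $H(x,u)$ on $[0,t]$ is determined
by $x$ and $u$ on $[0,t]$.

Consider $\rho(v)=H(x^{u,v},u)$. Under $(C.2)$, we have $\rho(v)=v$. Under
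$(C.1)$, the control $\rho(v)$ depends only on the motion $z$ generated by $v$,
and generates the same motion. In both cases, $\rho$ does not depend on $u$, has
lag $0$, and satisfies $x^{u,\rho(v)}=x^{u,v}$.

Let $\alpha$ be a mixed strategy of player~1 in the sense of
Section~\ref{s:game}. Define $\hat\alpha(x)$ as the control $u$ in the play of
$\alpha$ against $H(x,\cdot)$. By $(L)$, this is a mixed feedback strategy with
lag $h_1$. Given a pure feedback strategy $\hat\beta$ of player~2, let $\beta(u)$
be the unique solution $v$ of $v=\hat\beta(x^{u,v})$. It is obtained by finitely
many iterations, so $\beta$ is Borel and has lag $h_2$.

If $(\hat\alpha,\hat\beta)$ generates the controls $(u,v)$, then
$u=\alpha(\rho(v))$ and $v=\beta(u)$. So $(u,\rho(v))$ is the play of $\alpha$
against $\rho\circ\beta$, and it generates the same motion. Thus $\hat\alpha$
guarantees at least as much as $\alpha$, and the lower value in feedback
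strategies is at least $\Val(h)$. By symmetry, the upper value is at most
$\Val(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
The idea is to let the information received by a player depend discontinuously on
the earlier moves. This produces a discontinuous game without a value, a
phenomenon known from \cite{SW}.

\step{1} Put $T=7$ and $h_1=h_2=4$. Let $\phi\colon\R\to[0,1]$ be smooth, with
$\phi(r)=0$ if and only if $r\le0$, and $\phi(r)=1$ for $r\ge1$. For
$k\in\{0,1,3,6\}$, let $\theta_k\ge0$ be a smooth function of $t$ with support in
$[k,k+1]$ and integral $1$. Denote the control of player $i$ by
$w^i=(w^i_1,w^i_2)\in[-1,1]^2$, and write $j=3-i$. The state is
$(y_i,p_i,z_i,e_i,c_i,d_i)_{i=1,2}$. It starts at $0$ and satisfies
\[
\begin{aligned}
\dot y_i&=\theta_0w^i_1,&\quad\dot z_i&=\theta_1\phi(p_i)w^j_1,&\quad
\dot c_i&=\theta_3w^j_1,\\
\dot p_i&=\theta_0w^i_2,&\dot e_i&=\theta_1\gamma_iw^j_1,&
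\dot d_i&=\theta_6w^i_1,
\end{aligned}
\]
where $\gamma_1=\phi(y_1)$ and $\gamma_2=\phi(y_2)\phi(y_1-y_2)$. The payoff is
$\Pi_1-2\Pi_2$, where
\[
\Pi_i=\phi(-p_i)d_ic_i+\phi(p_i)-z_ic_i
\]
is evaluated at time $7$. From now on, the state variables denote their terminal
values. With $s_i=\int\theta_1w^j_1\rd t\in[-1,1]$, we have
\[
z_i=\phi(p_i)s_i,\qquad e_i=\gamma_is_i,\qquad
\Pi_i=\phi(-p_i)d_ic_i+\phi(p_i)(1-s_ic_i).
\]
The controls on $[0,4]$ cannot depend on the motion. The controls on $[6,7]$ may
depend on the motion on $[0,2]$, and can depend only on the motion on $[0,3]$.

\step{2} For $r\in(0,1]$, consider the following strategy of player $i$. Draw two
independent uniform signs $\epsilon$, $\epsilon'$. Play $(r,\epsilon)$ on $[0,1]$
and $(\epsilon',0)$ on $(1,6]$. On $(6,7]$, play $(e_i/\gamma_i,0)$ if
$\gamma_i>0$, and $(0,0)$ otherwise. Here $e_i$ and $\gamma_i$ are read from the
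state at time $2$, and the ratio is truncated to $[-1,1]$, which has no effect on
actual motions. Then
\[
y_i=r,\qquad p_i=\epsilon,\qquad s_j=c_j=\epsilon',\qquad
d_i=s_i\mathbf 1_{\{\gamma_i>0\}}.
\]
Fix a pure feedback strategy of player $j$. The numbers $y_j$, $p_j$, $s_i$,
$c_i$, $\gamma_1$, $\gamma_2$ are then non-random. We claim that
\begin{equation}\label{spy}
\E\Pi_i\ge\tfrac12\mathbf 1_{\{\gamma_i>0\}},\qquad
\E\Pi_j\le\mathbf 1_{\{\gamma_j>0\}}.
\end{equation}
The first inequality follows from
$\E\Pi_i=\frac12s_ic_i\mathbf 1_{\{\gamma_i>0\}}+\frac12(1-s_ic_i)$. For the
second, note that $\Pi_j=\phi(-p_j)d_j\epsilon'\le1$, and that $\Pi_j=0$ if
$p_j\ge0$. If $p_j<0$ and $\gamma_j=0$, then $z_j$ and $e_j$ vanish identically.
In this case, the motion on $[0,3]$ does not depend on $\epsilon'$. Hence neither
does $d_j$, and $\E\Pi_j=0$.

\step{3} Fix a mixed feedback strategy of player~2. It determines the law of
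$y_2$. By \eqref{spy}, the strategy of Step~2 gives player~1 an expected payoff of
at least $1/2-2\,\mathbb P(0<y_2<r)$. This tends to $1/2$ as $r\to0^+$, so the
upper value is at least $1/2$.

Now fix a mixed feedback strategy of player~1. If player~2 replies with the
strategy of Step~2, the expected payoff is at most
$\mathbb P(y_1>0)-\mathbb P(y_1>r)$. This tends to $0$ as $r\to0^+$, so the lower
value is at most $0$.
\end{proof}

\end{document}
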